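# An asymptotically sharp third gap for minimal hypersurfaces with constant scalar curvature and constant cubic trace

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $M^n$ be a connected minimal hypersurface immersed in the unit sphere $S^{n+1}$, with second fundamental form $h$. Put $S=|h|^2$ and $f_k=\operatorname{tr}h^k$. The scalar curvature is constant exactly when $S$ is. Minimal isoparametric hypersurfaces have $S\in\{0,n,2n,3n,5n\}$, and the strong form of Chern's conjecture predicts that no other constant values occur.

Suppose that $S>n$ and $f_3$ are constant. The following bounds are known.

- Yang and Cheng [YC] proved $S>5n/3$ for closed $M$.
- Cheng, Wei and Yamashiro [CWY] proved $S>1.8252n-0.712898$ for complete $M$ with $n\ge5$.
- Guan [G] and Ge, Tan, Yan and Zhang [GTYZ] reached the conjectured second gap $S\ge 2n$. Guan's theorem is stated for closed $M$, with equality only for Cartan's hypersurfaces, where $n=3,6,12,24$.

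Without the hypothesis on $f_3$, the best bound I know is $S>8n/5$, due to Li, Xu, Xu and Zhao [LXXZ].

We go past $2n$ and prove the third gap up to an additive constant.

**Theorem A.** There is an absolute constant $C_0$ such that every closed minimal hypersurface $M^n\to S^{n+1}$ with constant $S>n$ and constant $f_3$ satisfies
$$S\ge 3n-C_0 .$$

The coefficient $3$ is optimal. For every even $n\ge4$, the minimal isoparametric hypersurface with four principal curvatures of multiplicities $(1,\frac n2-1)$ has $S=3n$.

Under the weaker completeness hypothesis of [CWY] we also pass $2n$.

**Theorem B.** There is an absolute constant $n_0$ such that, for $n\ge n_0$, every complete minimal hypersurface $M^n\to S^{n+1}$ with constant $S>n$ and constant $f_3$ satisfies $S>2.01\,n$.

The proofs are effective, but I have not computed $C_0$ or $n_0$, and no improvement is claimed in low dimensions.

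Testing $\nabla^2h$ against tensors built from $h$ follows [YC, CWY, G]. The Weitzenböck formula for a divergence-free cubic polynomial in $h$ is used in [G]. The new ingredients are an integral identity quartic in $\nabla h$ (Lemma 1), a sum of squares adapted to $S=3n$ (Section 4), and a Bochner formula for a corrected Hessian of $h$ (Section 5).

## 2. Pointwise identities

Passing to a double cover, we assume that $M$ has a unit normal. We may assume that $n$ is large, by taking $C_0$ large, and that $S\le3n$. The theorem of [CWY] quoted above gives $S>5n/3$.

**Rescale so that $|h|^2=1$.** The ambient curvature becomes $c=1/S$, and $h,f_k$ now refer to the rescaled hypersurface. Define the constants
$$t=1-\tfrac nS,\quad \rho=1-t=nc,\quad \varepsilon=2t-1,\quad e=\tfrac23-t,\quad d=3-4t,\quad b=\tfrac32f_3 .$$
Then $\frac25\le t\le\frac23$ and $b^2\le\frac94$, and the principal curvatures satisfy $|\lambda_i|\le1$. All constants $C$ and $O(\cdot)$ are absolute.

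Components are taken in a principal frame. The Gauss equation reads
$$R_{ijkl}=(c+\lambda_i\lambda_j)(g_{ik}g_{jl}-g_{il}g_{jk}),\qquad \operatorname{Ric}=(\rho-c)g-h^2 .$$
Put $T_{ijk}=\nabla_kh_{ij}$, which is totally symmetric, and $H_{ijkl}=\nabla_lT_{ijk}$. Define
$$G_{kl}=\sum_{i,j}T_{ijk}T_{ijl},\qquad Y_{ijkl}=\sum_m(T_{mij}T_{mkl}+T_{mik}T_{mjl}+T_{mil}T_{mjk}).$$
For a polynomial $P(x,y,z)$ let
$$EP=\sum_{i,j,k}P(\lambda_i,\lambda_j,\lambda_k)T_{ijk}^2 .$$
This function on $M$ depends only on the symmetrization of $P$. We write $PT$ for the tensor $P(\lambda_i,\lambda_j,\lambda_k)T_{ijk}$. We use the polynomials
$$\sigma=x+y+z,\quad p=xy+yz+zx,\quad \tau=xyz,\quad q=\sigma^2-4p,\quad \delta=\sigma-b,$$
and the functions
$$A=Ex^2,\quad B=Exz,\quad \gamma=Ep=3B,\quad \omega=E\delta^2,\quad r=\tfrac23b^2-f_4 .$$
Symmetrization gives
$$\begin{gathered}3A=E(\sigma^2-2p),\qquad 6Ex^2z=E(\sigma p-3\tau),\\ 3Ex^2z^2=E(p^2-2\sigma\tau),\qquad 3E[xz(x-z)^2]=E(pq+3\sigma\tau).\end{gathered}$$

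The formulas of Simons [S] and Peng–Terng [PT] take the form
$$\Delta h=-th,\qquad E1=t,\qquad H_{ijkl}-H_{ijlk}=(\lambda_i-\lambda_j)R_{ijkl},\tag{1}$$
$$\Delta T=(3c-\varepsilon-q)T,\qquad |H|^2=t(\varepsilon-3c)+Eq.\tag{2}$$
For the first formula in (2), commuting derivatives gives
$$\sum_l\nabla_lH_{ijlk}=\big[-t+(\rho-c-\lambda_k^2)+2c+\lambda_k(\lambda_i+\lambda_j)\big]T_{ijk},$$
$$\sum_l\nabla_l(H_{ijkl}-H_{ijlk})=\big[2c+\lambda_k(\lambda_i+\lambda_j)-(\lambda_i-\lambda_j)^2\big]T_{ijk}.$$
The second formula in (2) follows from $\Delta|T|^2=0$.

For a polynomial $\phi$ with constant coefficients, $\nabla_k\phi(h)_{ij}=\phi[\lambda_i,\lambda_j]T_{ijk}$, where $\phi[x,y]=\frac{\phi(x)-\phi(y)}{x-y}$. Since $f_1,f_2,f_3$ are constant, for $\deg\phi\le2$ we have
$$\sum_i\phi(\lambda_i)T_{iik}=0,\qquad \sum_i\phi(\lambda_i)H_{iikl}=-\sum_{i,j}\phi[\lambda_i,\lambda_j]T_{ijk}T_{ijl}.\tag{3}$$
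In particular $h,h^2,h^3$ are divergence-free, and $|G|\le|H|$.

**Test tensors.** For a polynomial $K(x,z)$ put $K_{il}=K(\lambda_i,\lambda_l)$ and
$$[K]_{ijkl}=K_{il}\,g_{ij}g_{kl}+K_{il}\,g_{ik}g_{jl}+K_{jl}\,g_{jk}g_{il}.$$
If $V$ is symmetric in its first three indices, then $\langle V,[K]\rangle=3\sum K_{il}V_{iill}$. Hence
$$|[K]|^2=3\sum_{i,l}K_{il}^2+6\sum_iK_{ii}^2.\tag{4}$$
If $\deg_xK\le2$, then (3) gives
$$\langle Y,[K]\rangle=6EK(x,z),\qquad \langle H,[K]\rangle=-3E\,\frac{K(x,z)-K(y,z)}{x-y}.\tag{5}$$
These formulas are pointwise, so the coefficients of $K$ may be functions on $M$.

By (1), $H-[K]$ is totally symmetric whenever
$$K(x,z)-K(z,x)=(x-z)(c+xz).\tag{6}$$
Apply (5) to $K=x^2$ and to $K=xz(x-z)$, and evaluate the left sides by (1). This gives $E\sigma=tb$ and $Eq=3(f_4-f_3^2-c)$. Equivalently,
$$E\delta=0,\qquad E\sigma^2=tb^2+\omega,\qquad 4\gamma=3r+\omega-eb^2+3c.\tag{7}$$
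The symmetrization of $H$ is $u=H-[\frac12(x-z)(c+xz)]$. By (2) and (4),
$$|u|^2=t\varepsilon+\tfrac32(f_4-f_3^2)+O(1/n).\tag{8}$$
Finally, $\frac14\Delta f_4=2A+B-tf_4$ becomes
$$\Delta r=4\big(\gamma-tr-\tfrac23\omega\big)=d\,r-eb^2-\tfrac53\omega+3c.\tag{9}$$

## 3. Integral identities

In Sections 3–6, $M$ is closed and $\int$ denotes the average over $M$. We write $F_1\approx F_2$ if $\int(F_1-F_2)=O(1/n)$, and $F_1\preceq F_2$ if $\int(F_1-F_2)\le C/n$.

Evaluating (9) at a minimum of $r$, and using $f_3^2\le f_4$, gives
$$-9c\le r\le\tfrac29b^2.\tag{10}$$
Integrating (9) gives the first two of the relations
$$\gamma\approx tr+\tfrac23\omega,\qquad eb^2\approx d\,r-\tfrac53\omega,\qquad \omega\preceq\tfrac3{10}tr.\tag{11}$$
The third follows from the second and $eb^2\ge\frac92er$.

For symmetric $N$-tensors $\phi,\psi$, integration by parts and the Ricci identity give
$$\int\Big(\sum\nabla_l\phi_{iJ}\nabla_i\psi_{lJ}+\mathcal R(\phi,\psi)\Big)=\int\langle\operatorname{div}\phi,\operatorname{div}\psi\rangle.\tag{12}$$
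Here $J$ and $L$ are multi-indices, $\phi(h)_L=\sum_i\lambda_i\phi_{iiL}$, and
$$\begin{aligned}\mathcal R(\phi,\psi)={}&(\rho+(N-2)c)\langle\phi,\psi\rangle-(N-1)\big(c\langle\operatorname{tr}\phi,\operatorname{tr}\psi\rangle+\langle\phi(h),\psi(h)\rangle\big)\\&-\sum\big(\lambda_i^2-(N-1)\lambda_i\lambda_j\big)\phi_{ijL}\psi_{ijL}.\end{aligned}$$
For $N=2$ the last sum vanishes if $\psi$ is a polynomial in $h$.

**Lemma 1.** We have $\int\langle Y,H\rangle=\frac12t^2b$, and
$$\int\big(3|G|^2+|Y|^2\big)=6\int\Big(A+tB-\tfrac29tb^2-ct-E\big[(x-z)^2(c+xz)\big]\Big).\tag{13}$$

*Proof.* For a weight $\varphi$ put $X(\varphi)=\int\sum\varphi\,T_{mij}T_{mkl}H_{ijkl}$. Let $Z=\sum T_{ikm}T_{jlm}T_{ijs}T_{kls}$, so that $|Y|^2=3|G|^2+6Z$. Note that $\langle G,h\rangle=tb/3$ and $\langle G,h^2\rangle=A$.

Pair $G$ with $\Delta h=-th$ and with $\Delta h^2=2G-2th^2$, and integrate by parts. This gives $X(1)=t^2b/6$, which is the first claim, and
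$$X(\lambda_m+\lambda_k)=\int(tA-|G|^2).$$
Formula (12) for the pair $(G,h^2)$ reads
$$X(2\lambda_l+\lambda_k+\lambda_m)+\int\big(\rho A-ct-\tfrac29tb^2\big)=0 .$$
Subtracting,
$$2X(\lambda_l)=\int\big(|G|^2-A+ct+\tfrac29tb^2\big).$$

Next, pair $\sum_mT_{ikm}T_{jlm}$ with $\Delta(h_{ij}h_{kl})=-2t\,h_{ij}h_{kl}+2\sum_sT_{ijs}T_{kls}$. Integration by parts produces four equal terms and gives
$$2X(\lambda_i)=\int(tB-Z).$$

Finally, exchange the pairs $(i,j)$ and $(k,l)$ in $X(\lambda_j)=X(\lambda_i)$. With $\Lambda_{ik}=(\lambda_i-\lambda_k)(c+\lambda_i\lambda_k)$, formula (1) gives
$$\begin{aligned}X(\lambda_i)-X(\lambda_l)&=\int\sum\lambda_lT_{mij}T_{mkl}(H_{iklj}-H_{ikjl})\\&=\int\sum\Lambda_{ik}\big(\lambda_iT_{mik}^2-\lambda_kT_{mii}T_{mkk}\big).\end{aligned}$$
The second term vanishes by (3), and the first is $\frac12\int E[(x-z)^2(c+xz)]$. The last three displays determine $\int(|G|^2+Z)$, and (13) follows. ∎

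Put
$$a=h^2-bh,\qquad \Theta=h^3-bh^2,\qquad \theta=\langle\Theta,h^2\rangle+\tfrac23br .$$
Then $\langle a,h\rangle=-\frac b3$, $|a|^2=\frac13b^2-r$ and $\langle\Theta,h\rangle=-r$. The divided difference of $\Theta$ is $\Theta[x,y]=\delta(x+y)-p$.

Apply (12) to $(\Theta,\Theta)$ and to $(\Theta,h^2)$, using (11) in the second case. Since $(x+y)(y+z)$ symmetrizes to $\frac13(\sigma^2+p)$, we get
$$E\Big[p^2-\big(\tfrac43b\delta+\delta^2\big)p+\tfrac13\delta^2\sigma^2\Big]+\rho|\Theta|^2-r^2\approx0,\tag{14}$$
$$3\rho\,\theta\approx E\big[\delta p-\tfrac23b\delta^2-\delta^3\big].\tag{15}$$
Subtracting (12) for $(h^3,h^3)$ from (12) for $(h^2,h^4)$ gives $\frac13E(pq+2\sigma\tau)\approx f_3f_5-f_4^2$. Since $f_5=\theta+\frac23b^3-\frac53br$, this is
$$E(pq+2\sigma\tau)\approx2b\theta+\tfrac23b^2r-3r^2.\tag{16}$$

## 4. The main estimate

**Proposition 2.** Each of $|r|$, $\omega$, $eb^2$ and $|G-\frac t2h^2|^2$ has average $O(1/n)$.

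*Proof.* Consider
$$\mathcal T=3\big|G-\tfrac t2h^2\big|^2+\big|Y-bu+[K]\big|^2,\qquad K=x^2z^2-\tfrac b2xz(x+z)+\tfrac r2xz .$$
We shall prove that $\mathcal T\preceq-\frac2{15}r$.

**Step 1: expansion.** Since $K$ is symmetric, (5) and (7) give
$$2\langle Y-bu,[K]\rangle=E(4p^2-8\sigma\tau)-tb^4-b^2\omega+2r\gamma+tb^2r .$$
Write $K=\frac12\big(x^2a(z)+a(x)z^2\big)+\frac r2xz$. Using (4) and $\lambda_i^2\le1$,
$$\begin{aligned}|[K]|^2&\le\tfrac32\big(f_4|a|^2+r^2\big)-\tfrac23b^2r+\tfrac34r^2+6\big|\Theta+\tfrac r2h\big|^2\\&=\tfrac13b^4-\tfrac{13}6b^2r-\tfrac34r^2+6|\Theta|^2 .\end{aligned}$$
By (8), $b^2|u|^2\approx t\varepsilon b^2+\frac13b^4-\frac32b^2r$. By (7), $eb^4-b^2\omega-3b^2r\approx-4b^2\gamma$. Together with Lemma 1, these give $\mathcal T\preceq \mathcal L+\mathcal Q$, where
$$\begin{aligned}\mathcal L&=(6-3t)A+6tB-\tfrac43tb^2+\tfrac34t^2f_4-t^2b^2+t\varepsilon b^2,\\ \mathcal Q&=E(-2pq+4p^2-14\sigma\tau)-4b^2\gamma-eb^2r+2r\gamma-\tfrac34r^2+6|\Theta|^2 .\end{aligned}$$

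**Step 2: the term $\mathcal L$.** Use $3A=tb^2+\omega-2\gamma$ and then (11):
$$\begin{aligned}\mathcal L&=-\tfrac t2eb^2+(2-t)\omega-4\rho\gamma-\tfrac34t^2r\\&\approx\big(\tfrac{21}4t^2-\tfrac{11}2t\big)r+\big(\tfrac52t-\tfrac23\big)\omega\ \preceq\ \big(6t^2-\tfrac{57}{10}t\big)r .\end{aligned}$$
The last coefficient is convex in $t$. It equals $-\frac{33}{25}$ at $t=\frac25$ and $-\frac{17}{15}$ at $t=\frac23$. Since $r\ge-9c$,
$$\mathcal L\preceq-\tfrac{17}{15}r.\tag{17}$$

**Step 3: the term $\mathcal Q$.** Eliminating $E\sigma\tau$ by (16) gives
$$\mathcal Q\approx E\big[(10b\delta+5\delta^2)p-16p^2\big]-14b\theta+b^2\gamma-\big(\tfrac{14}3+e\big)b^2r+2r\gamma+\tfrac{81}4r^2+6|\Theta|^2 .$$
Eliminate $\theta$ by (15) and subtract $84$ times (14). The coefficient $6-84\rho$ of $|\Theta|^2$ is then negative, so we may use $|\Theta|^2\ge r^2$. Put
$$\kappa=\tfrac1{3\rho}\in[\tfrac12,1],\qquad \ell=(122-14\kappa)b\delta+89\delta^2 .$$
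We obtain
$$\begin{aligned}\mathcal Q\preceq{}&E\Big[-100p^2+\ell p+\delta^2\big(\tfrac{28}3\kappa b^2+14\kappa b\delta-28\sigma^2\big)\Big]\\&+b^2\gamma-\big(\tfrac{14}3+e\big)b^2r+2r\gamma+\big(\tfrac{105}4+84t\big)r^2 .\end{aligned}$$
Since $E(p-r-\ell/200)^2\ge0$ and $E\ell=89\omega$,
$$E(-100p^2+\ell p)\le\tfrac1{400}E\ell^2+89r\omega+100tr^2-200r\gamma .$$
Moreover, for all real $b$ and $\delta$,
$$\tfrac1{400}\big((122-14\kappa)b+89\delta\big)^2+\tfrac{28}3\kappa b^2+14\kappa b\delta-28(b+\delta)^2\le\tfrac{35}3b^2 .$$
By convexity it suffices to check this at $\kappa=1$ and $\kappa=\frac12$. There the right side minus the left side is, respectively,
$$\tfrac{88}{75}b^2-6.06\,b\delta+8.1975\,\delta^2,\qquad \tfrac{31}{16}b^2-2.175\,b\delta+8.1975\,\delta^2,$$
and both forms are positive definite. Therefore
$$\mathcal Q\preceq\tfrac{35}3b^2\omega+b^2\gamma-\big(\tfrac{14}3+e\big)b^2r+89r\omega-198r\gamma+\big(\tfrac{105}4+184t\big)r^2 .$$
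Use (11) for $b^2\gamma$ and the pointwise identity (7) for $r\gamma$:
$$\mathcal Q\preceq\tfrac{37}3b^2\omega+\tfrac{79}2r\omega-\big(4-\tfrac{95}2e\big)b^2r+\big(\tfrac5{12}-184e\big)r^2 .$$
By (10), $r\omega\le\frac29b^2\omega$ and $\frac5{12}r^2\preceq\frac5{54}b^2r$. In the term $-184er^2$ use $r^2\ge\frac49b^2r-\frac4{81}b^4$. Then, by (11),
$$\begin{aligned}\mathcal Q&\preceq b^2\Big[\tfrac{190}9\omega-\big(\tfrac{211}{54}+\tfrac{617}{18}e\big)r+\tfrac{736}{81}eb^2\Big]\\&\approx b^2\Big[\tfrac{1450}{243}\omega-\big(\tfrac{427}{486}-\tfrac{335}{162}e\big)r\Big]\\&\preceq b^2\Big[6\omega-\big(\tfrac78-\tfrac{21}{10}e\big)r\Big]\ \preceq\ b^2\big(\tfrac{13}{40}+\tfrac3{10}e\big)r .\end{aligned}$$
As $b^2\le\frac94$ and $e\le\frac4{15}$, we get $\mathcal Q\preceq r$.

Together with (17), this gives $0\le\mathcal T\preceq-\frac2{15}r$. Since $r\ge-9c$, both $\int|r|$ and $\int\mathcal T$ are $O(1/n)$. By (11), $eb^2+\frac53\omega\approx0$, and both summands are nonnegative. ∎

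## 5. A Bochner formula for the corrected Hessian

Define
$$w=H-[K_1],\qquad K_1=(x^2-bx-2c)z-cx .$$
By (6), $w$ is totally symmetric. Put
$$\hat\Theta=\Theta-3ch,\qquad \hat G=G-cg,\qquad \hat p=p+3c,\qquad \hat r=r+3c .$$
Note that $K_1(x,x)=\hat\Theta(x)$. Formulas (1) and (3) give
$$\operatorname{tr}w=-\varepsilon h-2\hat\Theta,\qquad w(h)=-\hat G+\tfrac b3h-2h\hat\Theta.\tag{18}$$
By (4) and (5),
$$-2\langle H,[K_1]\rangle=4\gamma-2tb^2-6ct,\qquad |[K_1]|^2=b^2-3r-12c+15c\rho+6|\hat\Theta|^2 .$$
Adding $|H|^2$ from (2) yields
$$|w|^2=(t-12c)\varepsilon+\rho b^2+\omega-3\hat r+6|\hat\Theta|^2.\tag{19}$$

The tensor $[K_1]$ is the cyclic sum over $(i,j,k)$ of $(a-2cg)_{ij}h_{kl}-c\,h_{ij}g_{kl}$. Its divergence in $l$ is $(2p-b\sigma-3c)T$. So (2) gives
$$\operatorname{div}w=(-\varepsilon-\sigma\delta+2\hat p)T.\tag{20}$$
The Ricci identity gives
$$\nabla_mH_{ijkl}-\nabla_lH_{ijkm}=\sum_{\rm cyc}T_{ijl}(c\,g_{km}+\lambda_lh_{km})-(l\leftrightarrow m).$$
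Subtract the corresponding expression for $[K_1]$. With $W=\delta T$, the result is
$$\nabla_mw_{ijkl}-\nabla_lw_{ijkm}=\sum_{\rm cyc}(W_{ijl}h_{km}-W_{ijm}h_{kl}).$$
The right side has squared norm at most $36\omega$. Hence $\sum\nabla_lw_{iJ}\nabla_iw_{lJ}\ge|\nabla w|^2-18\omega$. Now (12) with $N=4$ gives
$$\rho\int|w|^2\le\int\Big(18\omega+|\operatorname{div}w|^2+3c|\operatorname{tr}w|^2+3|w(h)|^2+4\sum\lambda_k^2w_{ijkl}^2\Big).\tag{21}$$

**Proposition 3.** $t(2t-1)(2-3t)\le C/n$.

*Proof.* We evaluate (21) using Proposition 2. Since $eb^2=O(1/n)$, we may replace $t$ by $\frac23$ in any term that has a factor $b^2$.

*Moments.* By (11), $\gamma\approx0$. The polynomial in (14) is at least $\frac12p^2-C\delta^2$, so $Ep^2\approx0$ and $|\Theta|^2\approx0$. Then (15) gives $\langle\Theta,h^2\rangle\approx0$, and hence
$$\langle\Theta,h^3\rangle=|\Theta|^2+b\langle\Theta,h^2\rangle\approx0 .$$
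Also
$$E\Theta(z)=\langle G-\tfrac t2h^2,\Theta\rangle+\tfrac t2\langle h^2,\Theta\rangle\approx0,\qquad E\Theta(z)^2\le|\Theta|^2\approx0 .$$
The identity
$$\tau=\Theta(z)-\delta z^2+pz=\hat\Theta(z)-\delta z^2+\hat pz\tag{22}$$
now gives $E\tau^2\approx0$ and, after symmetrization, $E\tau\approx0$. Consequently $EP\approx0$ for every fixed nonconstant monomial $P$ in $\delta,p,\tau$.

By (18)–(20),
$$|w|^2\approx t\varepsilon+\rho b^2,\qquad |\operatorname{div}w|^2\approx t\varepsilon^2,\qquad c|\operatorname{tr}w|^2\approx0.\tag{23}$$

*The term $w(h)$.* Write $w(h)=\frac b3h-\frac t2h^2+V$, where $V=-(G-\frac t2h^2)+cg-2h\hat\Theta$. Then $|V|^2\approx0$. Since $\langle G,h\rangle=\frac t2f_3$ and $A\approx\frac13tb^2\approx\frac t2f_4$, we also have $\langle V,h\rangle\approx0$ and $\langle V,h^2\rangle\approx0$. Thus
$$|w(h)|^2\approx\big|\tfrac b3h-\tfrac t2h^2\big|^2\approx\tfrac1{27}b^2 .$$

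*The last term of (21).* Expanding $\int\langle\Delta G,h^2\rangle=\int\langle G,\Delta h^2\rangle$ by (2) gives
$$\sum\lambda_k^2H_{ijkl}^2\approx|G|^2-\rho A+E(z^2q).$$
Here $|G|^2\approx tA-\frac{t^2}4f_4\approx\frac2{27}b^2\approx\rho A$. Using (3) and the moments above,
$$\sum\lambda_k^2(H_{ijkl}-a_{ij}h_{kl})^2\approx E\big[z^2q+2(x+y-b)z^3\big]+|a|^2f_4\approx-\tfrac t3b^4+\tfrac29b^4\approx0 .$$
The tensor $\lambda_kw_{ijkl}$ differs from $\lambda_k(H_{ijkl}-a_{ij}h_{kl})$ by $\Theta_{ik}h_{jl}+\Theta_{jk}h_{il}$ and by a tensor of squared norm $O(nc^2)$. So $\sum\lambda_k^2w_{ijkl}^2\approx0$.

Now (21) reads
$$\rho t\varepsilon+\tfrac19b^2\le t\varepsilon^2+\tfrac19b^2+C/n .$$
Since $\rho-\varepsilon=2-3t$, the proposition follows. ∎

## 6. Proof of Theorem A

If $t\ge\frac35$, Proposition 3 gives $3n-S=S(2-3t)\le C$, as required. It remains to exclude $t<\frac35$ for large $n$.

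Suppose $t<\frac35$. Proposition 2 gives $b^2=O(1/n)$. Proposition 3 and the first relation in (23) then give $\varepsilon=O(1/n)$. By (10), $f_4$ and $\hat r$ are $O(1/n)$ pointwise, and by (2) so is $|H|^2$. With $\eta=n^{-1/4}$, we therefore have pointwise
$$|\lambda_i|\le C\eta,\qquad |Y|\le3|G|\le3|H|\le C\eta^2 .$$
We shall show that the following quantity vanishes:
$$D=b^2+\int\big(\omega+|\hat G|^2\big).$$

**Step 1: $D$ controls the other errors.** Put $D'=D+c|\varepsilon|$. Equation (9) reads
$$\Delta\hat r=d\,\hat r-eb^2-\tfrac53\omega+6c\varepsilon.\tag{24}$$
The minimum principle gives $\hat r\ge-Cc|\varepsilon|$, and integration then gives $\int|\hat r|\le CD'$.

Apply (12) to $(\hat\Theta,\hat\Theta)$. Since $\hat\Theta[x,y]=\delta(x+y)-\hat p$, $\langle\hat\Theta,h\rangle=-\hat r$ and $\operatorname{tr}\hat\Theta=-b/3$, we get
$$\int\big(\tfrac12E\hat p^2+\rho|\hat\Theta|^2\big)\le\int\big(C\eta^2\omega+\hat r^2\big)+cb^2\le C\eta^2D' .$$
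In (21) the last term can be absorbed on the left. With (18), (20) and $\varepsilon^2\le Cc|\varepsilon|$, this gives $\int|w|^2\le CD'$. Then (19) gives $|\varepsilon|\le CD'$, and so $|\varepsilon|\le CD$ for large $n$.

Finally use (22) and $E\hat\Theta(z)^2\le|G||\hat\Theta|^2$ to bound $E\tau^2$. Altogether,
$$|\varepsilon|+\int\big(|\hat r|+|w|^2+E\sigma^2\big)\le CD,\qquad \int\big(E\hat p^2+|\hat\Theta|^2+E\tau^2\big)\le C\eta^2D.\tag{25}$$

**Step 2: the constant $b$.** By Lemma 1 and (5),
$$\tfrac12t^2b=\int\Big(\langle Y,w\rangle+E(\sigma p-3\tau-2bp-6c\sigma)\Big).$$
By (25) and Cauchy–Schwarz the right side is $O(\eta\sqrt D)$. Hence $b^2\le C\eta^2D$.

**Step 3: the exact identity (13).** Write $\doteq$ for equality of averages up to $O(\eta D)$. By (24), $\hat r\doteq\frac53\omega$. By (7), $4E\hat p=3\hat r+\omega-eb^2+6c\varepsilon$, so $E\hat p\doteq\frac32\omega$. Since $|G|^2=|\hat G|^2+2ct-c\rho$,
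$$\begin{aligned}6\big(A+tB-\tfrac29tb^2-ct\big)-3|G|^2&\doteq2\omega-2(2-t)E\hat p-3c\varepsilon(1+t)-3|\hat G|^2\\&\doteq-\tfrac52\omega-3|\hat G|^2 .\end{aligned}\tag{26}$$
By (25), each of $E\sigma^2p$, $E\sigma\tau$ and $cE\sigma^2$ is $\doteq0$. Also
$$cEp\doteq-\tfrac32c^2,\qquad Ep^2\doteq\tfrac92c^2,\qquad cf_4\doteq3c^2,\qquad f_4^2\doteq9c^2 .$$
Therefore
$$-6E\big[(x-z)^2(c+xz)\big]=-4cE(\sigma^2-3p)-2E(pq+3\sigma\tau)\doteq18c^2.\tag{27}$$

To bound $|Y|^2$ from below, take $K_2=-x^2z^2+2c(x^2+z^2)-cxz$. Then $EK_2\doteq3c^2$, and
$$\sum_{i,l}(K_2)_{il}^2=f_4^2-8tcf_4+9c^2+2cf_3^2\doteq6c^2 .$$
Since $K_2(x,x)=-x\hat\Theta(x)-bx^3$, we have $\sum_i(K_2)_{ii}^2\doteq0$. By (4) and (5),
$$|Y|^2\ge12EK_2-|[K_2]|^2\doteq18c^2.\tag{28}$$

Inserting (26)–(28) into (13) gives
$$\int\big(\tfrac52\omega+3|\hat G|^2\big)\le C\eta D .$$
With Step 2 this yields $D\le C\eta D$, so $D=0$ for large $n$.

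By (25), $S=2n$ and $h^3=3ch$. The principal curvatures are thus the constants $0,\pm\sqrt{3c}$, each of multiplicity $n/3$. By Cartan's theorem [C], a hypersurface of a sphere with exactly three distinct constant principal curvatures has dimension $3$, $6$, $12$ or $24$. This is a contradiction for large $n$. ∎

## 7. Proof of Theorem B

Suppose that $M$ is complete, $n$ is large and $S\le2.01n$. Then $0.4\le t\le0.5025$. We use only the pointwise formulas of Section 2.

If $\sup f_4<(\rho-c)^2$, the Ricci curvature has a positive lower bound. Then $M$ is closed by Myers' theorem, contradicting Theorem A.

Otherwise, the Omori–Yau maximum principle [O, Y] applies, since $f_4$ and the Ricci curvature are bounded. It gives a point where $f_4\ge\rho^2-C/n$ and $\Delta f_4\le1/n$. We work at that point.

Choose the normal so that $s=f_3\ge0$. Put $F=f_4-s^2$ and $\varphi=t/(4d)\le0.1269$. By (9),
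$$\tfrac53\omega\le d(\varphi s^2-F)+O(1/n).\tag{29}$$
For large $n$ it follows that $s^2\ge0.219$ and $F\le0.128$. In particular $s/4\ge0.11$.

Let $v_i=\lambda_i^2-s\lambda_i$, so that $\sum\lambda_iv_i=0$ and $\sum v_i^2=F$. We claim that
$$\sum_i(\lambda_i-\tfrac s4)^2v_i^2\le0.42F.\tag{30}$$
There are three cases.

- If $\lambda_i\le-s/8$, then $(\lambda_i-\frac s4)^2\le v_i\le\sqrt F<0.36$.
- If $-s/8\le\lambda_i\le1/\sqrt2$, then $|\lambda_i-\frac s4|<0.6$, so again $(\lambda_i-\frac s4)^2<0.36$.
- At most one index has $\lambda_i>1/\sqrt2$. For it, $0<\lambda_i-\frac s4\le0.89\lambda_i$, and orthogonality gives $v_i^2\le(1-\lambda_i^2)F$.

Since $(0.7921\lambda^2-0.36)(1-\lambda^2)<0.06$ for all real $\lambda$, (30) follows.

Now take $K_3=xz\big(\frac{x+z}2-\frac54s\big)$. By (5),
$$\langle u,[K_3]\rangle=\tfrac34ts^2-\tfrac12\omega .$$
Since $(K_3)_{ii}=(\lambda_i-\frac s4)v_i-\frac14s^2\lambda_i$, formulas (4) and (30) give
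$$|[K_3]|^2\le\tfrac32F+\tfrac3{16}s^2+6\big(0.42F-\tfrac12s^2F+\tfrac1{16}s^4\big).$$
Expanding $|u-\frac12[K_3]|^2\ge0$ with (8), we get
$$0\le t\varepsilon+\big(2.505-\tfrac34s^2\big)F+\tfrac12\omega+\tfrac3{32}s^4-\big(\tfrac34t-\tfrac3{64}\big)s^2+O(1/n).$$
After (29) is used to bound $\omega$, the coefficient of $F$ is still positive. So we may replace $F$ by its upper bound $\varphi s^2+O(1/n)$. As $s\le1$,
$$0\le t\varepsilon+s^2\Big[\max\big\{2.505\varphi,\ 1.755\varphi+\tfrac3{32}\big\}-\tfrac34t+\tfrac3{64}\Big]+O(1/n).$$
The bracket is convex in $t$, and it is less than $-0.012$ at both $t=0.4$ and $t=0.5025$. Hence
$$0\le0.0025125-0.012\cdot0.219+O(1/n),$$
which is false for large $n$. ∎

## References

[C] É. Cartan, Sur des familles remarquables d'hypersurfaces isoparamétriques dans les espaces sphériques, *Math. Z.* 45 (1939), 335–367.

[CWY] Q.-M. Cheng, G. Wei, T. Yamashiro, Chern conjecture on minimal hypersurfaces, arXiv:2104.14057. See also: The second gap of the scalar curvature of complete minimal hypersurfaces, *Comm. Anal. Geom.* 33 (2025), 623–636.

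[G] S. Guan, The second gap for minimal hypersurfaces in the unit sphere with constant cubic trace, arXiv:2609.26852.

[GTYZ] J. Ge, H. Tan, W. Yan, Y. Zhang, The second gap and rigidity in Chern's conjecture with constant cubic trace, arXiv:2609.27661.

[LXXZ] J. Li, H. Xu, Z. Xu, E. Zhao, On Chern conjecture for complete minimal hypersurfaces with constant scalar curvature in spheres, arXiv:2611.40480.

[O] H. Omori, Isometric immersions of Riemannian manifolds, *J. Math. Soc. Japan* 19 (1967), 205–214.

[PT] C.-K. Peng, C.-L. Terng, Minimal hypersurfaces of spheres with constant scalar curvature, in *Seminar on Minimal Submanifolds*, Ann. of Math. Stud. 103, Princeton Univ. Press, 1983, 177–198.

[S] J. Simons, Minimal varieties in Riemannian manifolds, *Ann. of Math.* 88 (1968), 62–105.

[Y] S.-T. Yau, Harmonic functions on complete Riemannian manifolds, *Comm. Pure Appl. Math.* 28 (1975), 201–228.

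[YC] H. Yang, Q.-M. Cheng, Chern's conjecture on minimal hypersurfaces, *Math. Z.* 227 (1998), 377–390.
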